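\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\delta}
\DeclareMathOperator{\dist}{dist}
\title[Shadows of Cantor sets]{A criterion for the dimensions of\\ shadows of Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Call the orthogonal projection of a set $C\subset\R^n$ to an $m$-dimensional subspace, $0<m<n$, an $m$-shadow of $C$. We answer two questions raised by Cobb in 1994:
\begin{itemize}
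\item for all $n>m>k>0$, there is a Cantor set in $\R^n$ whose $m$-shadows all have topological dimension $k$;
\item for all $n\geq2$, there is a Cantor set in $\R^n$ whose shadows are all cells.
\end{itemize}
\noindent More generally, we determine which dimensions can be prescribed for all $m$ at once and, for a fixed $m$, how the dimension can depend on the subspace.
\end{abstract}
\maketitle

\section{Definitions}\label{sec:def}

Fix $n\geq2$. We write $G(n,m)$ for the compact space of $m$-dimensional linear subspaces of $\R^n$, and $\pi_V$ for the orthogonal projection to a subspace $V$. If $V\in G(n,m)$ and $0<m<n$, the set $\pi_V(X)$ is called a {\em shadow}, or an {\em $m$-shadow}, of the set $X\subset\R^n$.

The symbols $\dim X$ and $\dim_H X$ stand for the topological and the Hausdorff dimension; $\dim\emptyset=-1$. A {\em Cantor set} is a compact metric space of dimension $0$ without isolated points. An {\em $m$-cell} is a space homeomorphic to the closed unit ball of $\R^m$.

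A Cantor set in $\R^n$ is called an {\em $(n,m,k)$-set} if all its $m$-shadows have dimension $k$. Cobb \cite[p.~126]{Co} asked whether $(n,m,k)$-sets exist for all $n>m>k>0$, and whether all shadows of a Cantor set can be cells. Both answers are positive.

\begin{thm}\label{thm:main}
For integers $k_1,\dots,k_{n-1}\geq0$, the following two assertions are equivalent:
\begin{enumerate}
\item[\em(1)] some Cantor set in $\R^n$ is an $(n,m,k_m)$-set for every $m=1,\dots,n-1$;
\item[\em(2)] $k_m\leq m$ for $1\leq m\leq n-1$, and $k_m\geq\min(k_{m+1},m)$ for $1\leq m\leq n-2$.
\end{enumerate}
In particular, $(n,m,k)$-sets exist for all $n>m>k>0$.
\end{thm}

\begin{thm}\label{thm:cells}
For every $\eps\in(0,1)$, there is a Cantor set $C\subset\R^n$ such that, for $0<m<n$, every $m$-shadow $\pi_V(C)$ is an $m$-cell. Moreover, $\pi_V(C)$ is star-shaped and lies between the balls of radii $1-\eps$ and $1+\eps$ about the origin of $V$.
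\end{thm}

The dimension may also be allowed to vary with the subspace.

\begin{thm}\label{thm:function}
Let $0<m<n$, and let $D\colon G(n,m)\to\{0,1,\dots,m\}$. A Cantor set $C\subset\R^n$ with $\dim\pi_V(C)=D(V)$ for all $V\in G(n,m)$ exists if and only if each of the sets $\{V\mid D(V)\geq k\}$, $1\leq k\leq m$, is $F_\sigma$.
\end{thm}

The subject goes back to Antoine \cite{An}, who found a planar Cantor set with the same shadows as a regular hexagon. Borsuk \cite{Bo} constructed $(n,m,m)$-sets, and Cobb \cite{Co} a $(3,2,1)$-set. Frolkina \cite{F1} obtained $(n,m,m-1)$-sets. Barov, Dijkstra and van der Meer \cite{BDM} obtained $(n,n-1,k)$-sets. The first triple not covered by these results is $(5,3,1)$. A recent account of the problem is given in \cite{F4}.

As for cells, Antoine's example settles the case $n=2$. For $n\geq3$, Cobb \cite{Co} proved that the $(n-1)$-shadows of a Cantor set cannot all be convex bodies, so ``star-shaped'' cannot be replaced by ``convex'' in Theorem \ref{thm:cells}. Frolkina \cite{F2} found Cantor sets in $\R^3$ whose $2$-shadows are all connected and one-dimensional. We know of no earlier example with $n\geq 3$ in which all shadows are cells.

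Our method comes from Boshernitzan and Chaika \cite{BC}, who proved that a typical homeomorphism of $[0,1]$ maps a given meager set to a set without $3$-term arithmetic progressions. They cut a nowhere dense set into finitely many short pieces and push the pieces towards a finite set in general position. This removes all progressions with step above a given $\eps$. The gain survives small perturbations, and the Baire category theorem finishes the proof.

We follow this scheme, with large connected subsets of shadows in the role of progressions. It cannot be applied to all Cantor sets at once, because all shadows of a typical Cantor set are Cantor sets \cite{F3}. We therefore confine each point to a prescribed affine plane. The pieces can then no longer be pushed towards points, but they can be pushed into parallel flat sheets, and this turns out to be enough. The outcome is that shadows can be prescribed in every direction, up to a zero-dimensional error.

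\begin{prop}\label{prop:sundial}
Let $0<m<n$, let $\A$ be a non-empty compact subset of $\{(V,y)\in G(n,m)\times\R^n\mid y\in V\}$, and set $A_V=\{y\mid(V,y)\in\A\}$. Then there is a Cantor set $C\subset\R^n$ such that
\[
\pi_V(C)=A_V\cup Z_V\qquad\text{for every }V\in G(n,m),
\]
where $Z_V$ is a countable union of compact sets of dimension $\leq0$.
\end{prop}

This is a topological relative of Falconer's ``digital sundial'' theorem \cite{Fa}, in which almost every shadow is prescribed up to a null set. Theorem \ref{thm:function} is deduced from Proposition \ref{prop:sundial}, and Theorem \ref{thm:main} from the next statement.

\begin{prop}\label{prop:thin}
Let $0<m<n$ and $0\leq k\leq m$. There is a Cantor set $C\subset\R^n$ with $\dim_HC=k$ whose $j$-shadows have dimension $\min(j,k)$ for $j\leq m$, and dimension $0$ for $j>m$.
\end{prop}

To bound the Hausdorff dimension we use generic translations, in the manner of K\"orner \cite{Ko} and of Chang, Cs\"ornyei, H\'era and Keleti \cite{CCHK}.

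Theorem \ref{thm:cells} comes from a typical radial homeomorphism of the ball. Let $S$ be the unit sphere of $\R^n$, and let $\G$ be the set of positive continuous functions on $S$, with the uniform metric. It is open in a Banach space, so it is a Baire space. Extend each $g\in\G$ to $\R^n$ by $g(tu)=tg(u)$, $t\geq0$, and put $B_g=\{x\mid g(x)\leq1\}$. This is the image of the unit ball under the homeomorphism $x\mapsto |x|\,x/g(x)$, $0\mapsto 0$.

\begin{prop}\label{prop:ball}
For a residual set of $g\in\G$, the body $B_g$ contains a Cantor set which has exactly the same shadows as $B_g$.
\end{prop}

We use the following classical facts about separable metric spaces; see \cite{HW} for (D1) and (D2), \cite{Hu} for (D3), and \cite[Section 1.12]{En} for (D4).
\begin{enumerate}
\item[(D1)] A countable union of compact sets of dimension $\leq k$ has dimension $\leq k$.
\item[(D2)] $\dim X\leq\dim_HX$ (Szpilrajn).
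\item[(D3)] $\dim(X\times[0,1])=\dim X+1$ for non-empty compact $X$ (Hurewicz).
\item[(D4)] Let $k\geq1$, and let $p\colon X\to Y$ be a continuous map of compact spaces with fibers of dimension $\leq1$. If $\dim Y\leq k-1$ and the set of $y$ with $\dim p^{-1}(y)=1$ has dimension $\leq k-2$, then $\dim X\leq k-1$ (Va\u\i n\v ste\u\i n).
\end{enumerate}
We also use that every non-empty compact metric space is a continuous image of a Cantor set.

The next section contains a stronger form of Proposition \ref{prop:sundial}, from which Propositions \ref{prop:sundial} and \ref{prop:thin} are derived. Proposition \ref{prop:ball} is proved in Section \ref{sec:ball}, and the theorems in Section \ref{sec:thms}.

\section{Proofs of Propositions \ref{prop:sundial}, \ref{prop:thin} and \ref{prop:generic}}\label{sec:generic}

Let $0<m<n$, let $K$ be a Cantor set, and let $E\colon K\to G(n,m)$ and $f\colon K\to\R^n$ be continuous. Put
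\begin{equation}\label{eq:F}
\F=\{c\colon K\to\R^n\text{ continuous}\mid c(s)-f(s)\in E(s)^\perp\text{ for all }s\in K\}.
\end{equation}
With the uniform metric, $\F$ is a complete space containing $f$. Every $c\in\F$ satisfies
\begin{equation}\label{eq:keep}
\pi_{E(s)}c(s)=\pi_{E(s)}f(s)\qquad(s\in K).
\end{equation}

\begin{prop}\label{prop:generic}
The maps $c$ with the following three properties form a residual subset of $\F$:
\begin{enumerate}
\item[\em(a)] for every $V\in G(n,m)$, the set $\pi_Vc(\{s\mid E(s)\neq V\})$ is a countable union of compact sets of dimension $\leq0$;
\item[\em(b)] $\dim\pi_Uc(K)=0$ for every subspace $U\subset\R^n$ with $m<\dim U\leq n$;
\item[\em(c)] $c(K)$ is a Cantor set.
\end{enumerate}
\end{prop}

Call a compact set {\em $\eps$-split} if it is a union of finitely many pairwise disjoint compact sets of diameter less than $\eps$. Compact subsets of an $\eps$-split set are $\eps$-split, and so are its sufficiently small closed neighborhoods. A compact set has dimension $\leq0$ if and only if it is $\eps$-split for all $\eps>0$.

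For a clopen set $L\subset K$ and a compact set $\N\subset G(n,m)$, let
\begin{equation}\label{eq:Feps}
\F_\eps(L,\N)=\{c\in\F\mid \pi_Vc(L)\text{ is $\eps$-split for all }V\in\N\}.
\end{equation}
Proposition \ref{prop:generic} rests on the following lemma, which is proved in Section \ref{sec:lemma}.

\begin{lem}\label{lem:main}
Any two distinct subspaces $V_0,V_1\in G(n,m)$ have compact neighborhoods $\M\ni V_0$ and $\N\ni V_1$ with the following property. For every $\eps>0$ and every clopen $L\subset K$ with $E(L)\subset\M$, the set $\F_\eps(L,\N)$ is open and dense in $\F$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:generic} assuming Lemma \ref{lem:main}]
Choose countably many pairs $(\M_i,\N_i)$ as in the lemma, so that the interiors of the sets $\M_i\times\N_i$ cover the complement of the diagonal in $G(n,m)^2$. The space $K$ has only countably many clopen subsets. Hence the intersection of the sets $\F_{1/j}(L,\N_i)$, over all $i$, $j$ and $L$ with $E(L)\subset\M_i$, is residual. Every $c$ in this intersection satisfies:
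\begin{equation}\label{eq:local}
\begin{gathered}
\text{if $E(s)\neq V\in G(n,m)$, then $\dim\pi_Vc(L)=0$}\\
\text{for all sufficiently small clopen neighborhoods $L$ of $s$.}
\end{gathered}
\end{equation}
The open set $\{s\mid E(s)\neq V\}$ is a countable union of such neighborhoods, and (a) follows.

For (b), fix $s\in K$. As $U\not\subset E(s)$, the space $U$ has a basis of vectors outside $E(s)$. Enlarging each of them to an $m$-dimensional subspace of $U$, we get subspaces $V_1,\dots,V_r\neq E(s)$ which span $U$. Take a clopen $L\ni s$ for which \eqref{eq:local} holds with each of $V_1,\dots,V_r$. The linear map $u\mapsto(\pi_{V_1}u,\dots,\pi_{V_r}u)$ is injective on $U$, and it sends $\pi_Uc(L)$ into the zero-dimensional set $\prod_i\pi_{V_i}c(L)$. Thus $\dim\pi_Uc(L)=0$. Finitely many such sets $L$ cover $K$, and (D1) gives (b).

By (b) with $U=\R^n$, the set $c(K)$ is zero-dimensional. It has no isolated points if $c$ is non-constant on every non-empty clopen set $L$. For a given $L$ this condition is open. It is also dense. Indeed, if $c$ is constant on $L$, pick $s_0\in L$, a clopen set $L'$ with $s_0\in L'\subsetneq L$, and a small non-zero $z\in E(s_0)^\perp$, and add $\pi_{E(s)^\perp}z$ to $c(s)$ for $s\in L'$. So (c) holds on a residual set as well.
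\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sundial}]
Let $(E,f)$ map a Cantor set $K$ continuously onto $\A$. Take $c$ as in Proposition \ref{prop:generic}, and put $C=c(K)$. By \eqref{eq:keep}, $\pi_Vc(\{s\mid E(s)=V\})=A_V$. The rest of the shadow is described by (a).
\end{proof}

We record a consequence for later use. Statements of this kind go back to \cite{Bo}.

\begin{cor}\label{cor:lines}
Let $X\subset\R^n$ be non-empty and compact, and let $\eps>0$. There is a Cantor set, at Hausdorff distance less than $\eps$ from $X$, which meets every line that meets $X$.
\end{cor}
\begin{proof}
Let $m=n-1$, and let $(E,f)$ map $K$ onto $G(n,n-1)\times X$. Choose $c\in\F$ satisfying (c), with $\|c-f\|<\eps$. A line meeting $X$ has the form $f(s)+E(s)^\perp$, so it contains $c(s)$.
\end{proof}

Let $\Sigma_k$ be the set of points of $[0,1]^n$ with at most $k$ non-zero coordinates. It is a finite union of $k$-dimensional cubes. The projections of the coordinate vectors to a subspace $U$ span $U$, and therefore
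\begin{equation}\label{eq:sigma}
\dim\pi_U(\Sigma_k)=\min(k,\dim U).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:thin}]
Take Cantor sets $K_1,K_2$ and continuous surjections $E_1\colon K_1\to G(n,m)$ and $\sigma\colon K_2\to\Sigma_k$.

Call a continuous map $\beta\colon K_1\to\R^n$ {\em thin} if, for every $i\geq1$, there is $\del\in(0,1/i)$ such that $\beta(K_1)$ is covered by at most $\del^{-1/i}$ open balls of radius $\del$. For each $i$ this condition is open, and it holds for the locally constant maps, which are dense. So the thin maps are residual. If $\beta$ is thin, then $\beta(K_1)+\Sigma_k$ is covered by $O(\del^{-k-1/i})$ balls of radius $2\del$ for these $\del$, whence
\begin{equation}\label{eq:thin}
\dim_H(\beta(K_1)+\Sigma_k)\leq k.
\end{equation}
For $z\in\Q^n$ put $h_z(s)=\pi_{E_1(s)^\perp}z$. By the Baire category theorem, there is a continuous $\gamma\colon K_1\to\R^n$ such that all the maps $\gamma+h_z$, $z\in\Q^n$, are thin. Define $\F$ by \eqref{eq:F}, with
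\[
K=K_1\times K_2,\qquad E(s,t)=E_1(s),\qquad f(s,t)=\gamma(s)+\sigma(t).
\]

We claim that $\dim_Hc(K)\leq k$ for a residual set of $c\in\F$. Given $c\in\F$, approximate $c-f$ uniformly by a locally constant map $\zeta\colon K\to\Q^n$, and set
\[
c'(s,t)=f(s,t)+\pi_{E_1(s)^\perp}\zeta(s,t).
\]
Then $c'\in\F$ and $\|c'-c\|\leq\|\zeta-(c-f)\|$. The image $c'(K)$ lies in finitely many of the sets $(\gamma+h_z)(K_1)+\Sigma_k$, so $\dim_Hc'(K)\leq k$ by \eqref{eq:thin}. Hence, for every $i$, a dense set of $c\in\F$ has the property that $c(K)$ is covered by finitely many open balls whose radii satisfy $\sum_\nu r_\nu^{k+1/i}<1/i$. This property is open. If it holds for all $i$, then $\dim_Hc(K)\leq k$. The claim follows.

Choose $c$ satisfying the claim and Proposition \ref{prop:generic}, and put $C=c(K)$. Let $U\in G(n,j)$. If $j>m$, then $\dim\pi_U(C)=0$ by (b). Suppose that $j\leq m$. Projections do not increase Hausdorff dimension, so (D2) gives $\dim\pi_U(C)\leq\min(j,k)$. On the other hand, $U\subset E_1(s)$ for some $s$, and then \eqref{eq:keep} shows that
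\[
\pi_U(C)\supset\pi_U(\gamma(s)+\Sigma_k).
\]
By \eqref{eq:sigma}, $\dim\pi_U(C)=\min(j,k)$. Taking $j=m$, we also get $\dim_HC\geq k$.
\end{proof}

\section{Proof of Lemma \ref{lem:main}}\label{sec:lemma}

Two auxiliary lemmas are needed. The first one provides stability. We write $X^\rho$ for the closed $\rho$-neighborhood of $X$.

\begin{lem}\label{lem:stable}
Let $X\subset\R^n$ and $\N\subset G(n,m)$ be compact, and suppose that $\pi_V(X)$ is $\eps$-split for all $V\in\N$. Then there is $\rho>0$ such that $\pi_V(X^\rho)\cup Y$ is $\eps$-split for all $V\in\N$ and all $\rho$-split sets $Y\subset\R^n$.
\end{lem}
\begin{proof}
The conclusion persists when $\rho$ is decreased. Since $\N$ is compact, it suffices to find a $\rho$ which works for all $V$ near a given $V'\in\N$.

Write $\pi_{V'}(X)$ as a finite disjoint union of compact sets $X_i$ of diameter less than $\eps$. Choose $\rho\in(0,\eps)$ so that these sets have diameters less than $\eps-6\rho$ and mutual distances greater than $5\rho$. For $V$ near $V'$ we have $\pi_V(X^\rho)\subset\bigcup_iX_i^{2\rho}$. The sets $X_i^{2\rho}$ have diameters less than $\eps-2\rho$ and mutual distances greater than $\rho$.

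Split $Y$ into disjoint compact pieces of diameter less than $\rho$. Each piece meets at most one of the sets $X_i^{2\rho}$; if it does, attach it to that set. This shows that $Y\cup\bigcup_iX_i^{2\rho}$ is $\eps$-split, and so is its subset $\pi_V(X^\rho)\cup Y$.
\end{proof}

We now choose the neighborhoods in Lemma \ref{lem:main}. Let $P$ be an $m$-dimensional subspace complementary to both $V_0^\perp$ and $V_1^\perp$. For $V$ near $V_0$ or near $V_1$, let $q_V\colon\R^n\to P$ be the linear projection with kernel $V^\perp$. It depends continuously on $V$. Note that $\pi_Vq_V=\pi_V$, and that $\pi_V$ is injective on $P$.

Pick $w\in V_0^\perp\setminus V_1^\perp$. Then $q_{V_0}w=0$ and $q_{V_1}w\neq0$. Choose linear coordinates $\xi_1,\dots,\xi_m$ on $P$ in which $q_{V_1}w=(1,\dots,1)$. Let $\M\ni V_0$ and $\N\ni V_1$ be compact neighborhoods so small that $q_V$ is defined on both of them and, for all $i$,
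\begin{equation}\label{eq:MN}
|\xi_i(q_Vw)|\leq\frac1{10m}\quad(V\in\M),\qquad
|\xi_i(q_Vw)-1|\leq\frac1{10m}\quad(V\in\N).
\end{equation}

The second lemma deals with a piece that lies in one flat sheet.

\begin{lem}\label{lem:sheet}
Let $L\subset K$ be clopen with $E(L)\subset\M$, and let $c\in\F$ satisfy $c(L)\subset z+P$ for some $z\in\R^n$. Then, for all $\rho,\del>0$, there is $c'\in\F_\rho(L,\N)$ such that $\|c'-c\|<\del$ and $c'=c$ outside $L$.
\end{lem}
\begin{proof}
For $s\in L$ put
\[
u(s)=c(s)-z\in P,\qquad w(s)=w-q_{E(s)}w\in E(s)^\perp.
\]
The hyperplanes $\{\xi_i\in\ell\Z\}$, $1\leq i\leq m$, cut $P$ into open boxes. Fix $\ell>0$ so that these boxes have diameter less than $\rho$. Then fix $\eta>0$ with $(m+1)\eta\leq\ell$ and $m\eta\max_{s\in L}|w(s)|<\del$.

For given $s$ and $i$, consider the $m+1$ numbers $\xi_i(u(s))+j\eta$, $0\leq j\leq m$. Their mutual distances modulo $\ell$ are at least $\eta$, so at most one of them is closer than $\eta/2$ to $\ell\Z$. There are only $m$ values of $i$. Hence, for some $j$, all $m$ of the numbers $\xi_i(u(s))+j\eta$ are at distance at least $\eta/2$ from $\ell\Z$. On a clopen neighborhood of $s$, the same $j$ gives distances greater than $\eta/4$. By compactness, there is a locally constant function $j\colon L\to\{0,\dots,m\}$ such that
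\begin{equation}\label{eq:far}
\dist\big(\xi_i(u(s))+j(s)\eta,\ \ell\Z\big)>\eta/4\qquad(s\in L,\ 1\leq i\leq m).
\end{equation}
Define $c'(s)=c(s)+j(s)\eta\,w(s)$ for $s\in L$, and $c'=c$ elsewhere. Then $c'\in\F$ and $\|c'-c\|<\del$.

Let $V\in\N$ and $s\in L$. Since $q_V$ is the identity on $P$,
\[
q_V(c'(s)-z)=u(s)+j(s)\eta\,(q_Vw-q_{E(s)}w).
\]
By \eqref{eq:MN}, the $i$-th coordinate of this point differs from $\xi_i(u(s))+j(s)\eta$ by at most $m\eta\cdot\frac2{10m}=\eta/5$. By \eqref{eq:far}, it does not belong to $\ell\Z$. So the compact set $q_V(c'(L)-z)$ lies in the union of the open boxes, and is therefore $\rho$-split. On $P$, the map $\pi_V$ is injective and does not increase distances. Hence $\pi_V(c'(L)-z)$ is $\rho$-split, and so is its translate $\pi_Vc'(L)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
Openness follows from Lemma \ref{lem:stable}, applied with $X=c(L)$ and $Y=\emptyset$.

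To prove density, let $c\in\F$ and $\del>0$. Partition $L$ into non-empty clopen sets $L_1,\dots,L_r$, pick $z_a\in c(L_a)$, and define
\[
c_0(s)=z_a+q_{E(s)}(c(s)-z_a)\qquad(s\in L_a,\ 1\leq a\leq r),
\]
with $c_0=c$ outside $L$. For $s\in L_a$, the difference $c(s)-c_0(s)=(I-q_{E(s)})(c(s)-z_a)$ lies in $E(s)^\perp$, so $c_0\in\F$. The norms $\|I-q_V\|$ are bounded on $\M$, so $\|c_0-c\|<\del/2$ if the partition is fine enough. Moreover, $c_0(L_a)\subset z_a+P$.

We treat the sheets one at a time. Suppose that $c_{a-1}$ has been defined, belongs to $\F_\eps(L_1\cup\dots\cup L_{a-1},\N)$, and equals $c_0$ on $L_a\cup\dots\cup L_r$. (For $a=1$ this is trivially so.) Let $\rho$ be given by Lemma \ref{lem:stable} for $X=c_{a-1}(L_1\cup\dots\cup L_{a-1})$. By Lemma \ref{lem:sheet}, we can change $c_{a-1}$ on $L_a$ only, and by less than $\del/(2r)$, to get a map $c_a\in\F_\rho(L_a,\N)$. By the choice of $\rho$, we have $c_a\in\F_\eps(L_1\cup\dots\cup L_a,\N)$.

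After $r$ steps we obtain $c_r\in\F_\eps(L,\N)$ with $\|c_r-c\|<\del$.
\end{proof}

\section{Proof of Proposition \ref{prop:ball}}\label{sec:ball}

For $g\in\G$, let
\begin{equation}\label{eq:T}
T_g=\{u\in S\mid\text{there is $v\in S$ such that $g(u+tv)\geq g(u)$ for all $t\in\R$}\}.
\end{equation}
These are the directions of the points at which a line can touch $B_g$ without entering its interior. The set $T_g$ is compact. The function $g$ attains a minimum on every line, and if it does so at $x\neq0$, then $x/|x|\in T_g$ by homogeneity. In particular, $T_g$ is non-empty.

For the round ball, $T_g$ is the whole sphere. For a typical $g$ it is totally disconnected, because narrow curved grooves in the boundary of $B_g$ cannot be reached by touching lines.

\begin{lem}\label{lem:groove}
For every $\eps>0$, the set $\G_\eps=\{g\in\G\mid T_g\text{ is $\eps$-split}\}$ is open and dense in $\G$.
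\end{lem}
\begin{proof}
Suppose that $g_j\to g$, $u_j\in T_{g_j}$ and $u_j\to u$. Passing to a subsequence along which the vectors $v_j$ from \eqref{eq:T} converge, we see that $u\in T_g$. So $T_{g_j}$ eventually lies in any given neighborhood of $T_g$, and $\G_\eps$ is open.

To prove density, cover $S$ by finitely many open caps $\{u\mid\langle u,a\rangle>b\}$, where $a\in S$ and $0<b<1$, of diameter less than $\eps$. Let $\Gamma$ be the union of their boundaries. Every compact subset of $S\setminus\Gamma$ is $\eps$-split, since the caps cut out clopen subsets of it. A great circle meets the boundary of each cap in at most two points, so it meets $\Gamma$ in a finite set.

Let $g\in\G$ and $\del>0$. Define
\[
g_j(u)=\big(1+\del\max\{0,\,1-j\dist(u,\Gamma)\}\big)\,g(u)\qquad(u\in S).
\]
Then $g\leq g_j\leq(1+\del)g$. As $\del$ is arbitrary, it is enough to show that $T_{g_j}\cap\Gamma=\emptyset$ for some $j$.

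If this fails, then for every $j$ there are $u_j\in\Gamma$ and $v_j\in S$ such that
\begin{equation}\label{eq:touch}
g_j(u_j+tv_j)\geq(1+\del)g(u_j)\qquad(t\in\R).
\end{equation}
Along a subsequence, $u_j\to u\in\Gamma$ and $v_j\to v$. The right side of \eqref{eq:touch} tends to $(1+\del)g(u)>0$.

If $v=\pm u$, take $t$ with $u+tv=0$. Then the left side of \eqref{eq:touch} tends to $0$, which is impossible.

If $v\neq\pm u$, the direction of $u+tv$ moves injectively along a great circle, so it belongs to $\Gamma$ for only finitely many $t$. Choose $t$ outside this finite set, and so small that $g(u+tv)<(1+\del)g(u)$. For large $j$, the direction of $u_j+tv_j$ is at distance more than $1/j$ from $\Gamma$. The left side of \eqref{eq:touch} then equals $g(u_j+tv_j)$ and tends to $g(u+tv)$. This is again impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ball}]
By Lemma \ref{lem:groove}, $\dim T_g=0$ for a residual set of $g$. Fix such a $g$ and put
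\[
X_\infty=\{u/g(u)\mid u\in T_g\},\qquad
X_j=\{tx\mid x\in X_\infty,\ 1-2^{-j}\leq t\leq1-2^{-j-1}\}\quad(j\geq0).
\]
The set $X_\infty$ is homeomorphic to $T_g$, and $X_j\to X_\infty$ in the Hausdorff metric. If a line meets $B_g$, then any point at which $g$ is minimal on this line belongs to $X_\infty$ or to some $X_j$.

Each $X_j$ is a compact subset of the open set $\{g<1\}$. By Corollary \ref{cor:lines}, there is a Cantor set $C_j\subset\{g<1\}$, at Hausdorff distance less than $2^{-j}$ from $X_j$, which meets every line that meets $X_j$. Let
\[
C=X_\infty\cup\bigcup_{j\geq0}C_j\subset B_g.
\]
The sets $C_j$ converge to $X_\infty$ and are disjoint from it. So $C$ is compact and has no isolated points. By (D1), it is a Cantor set.

By construction, $C$ meets every line that meets $B_g$. Let $V\neq\R^n$ be a subspace, and let $x\in B_g$. The plane $x+V^\perp$ contains a line through $x$, so it meets $C$. Hence $\pi_V(C)=\pi_V(B_g)$.
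\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:cells} and \ref{thm:function}}\label{sec:thms}

The necessity of the inequalities in Theorem \ref{thm:main} comes from the following lemma.

\begin{lem}\label{lem:hyper}
Let $0\leq k<d$, and let $X\subset\R^d$ be compact with $\dim X\geq k$. Then $\dim\pi_H(X)\geq k$ for some $(d-1)$-dimensional subspace $H$.
\end{lem}
\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $k\geq1$, and let $p\colon X\to\R^{d-1}$ forget the last coordinate. We may assume that $\dim p(X)\leq k-1$. By (D4), the set of points with one-dimensional fiber has dimension at least $k-1$. This set is the union of the compact sets
\[
Y_{a,b}=\{y\in\R^{d-1}\mid\{y\}\times[a,b]\subset X\}\qquad(a<b\text{ rational}).
\]
By (D1), one of them has dimension at least $k-1$. By induction, its projection $Y$ to some $(d-2)$-dimensional subspace $H'\subset\R^{d-1}$ has dimension at least $k-1$. The projection of $X$ to $H=H'\times\R$ contains $Y\times[a,b]$, and (D3) completes the proof.
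\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $C$ satisfy (1). Clearly $k_m\leq m$. For $m\leq n-2$, apply Lemma \ref{lem:hyper} to an $(m+1)$-shadow of $C$, with $d=m+1$ and $k=\min(k_{m+1},m)$. It yields an $m$-shadow of $C$ of dimension at least $k$. This proves (2).

Conversely, assume (2). Iterating the inequalities, we get $k_j\geq\min(k_m,j)$ whenever $j\leq m$, with equality for $m=j$. Let $C_m$ be the Cantor set given by Proposition \ref{prop:thin} for the pair $(m,k_m)$. By (D1), $C=C_1\cup\dots\cup C_{n-1}$ is a Cantor set, and each of its $j$-shadows has dimension
\[
\max_{j\leq m<n}\min(k_m,j)=k_j.
\]
For the last assertion of the theorem, take $k_j=\min(j,k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cells}]
Choose $g$ as in Proposition \ref{prop:ball}, so close to the constant $1$ that
\[
\frac{|x|}{1+\eps}\leq g(x)\leq\frac{|x|}{1-\eps}\qquad(x\in\R^n).
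\]
Let $C\subset B_g$ be a Cantor set with the same shadows as $B_g$. For $V\in G(n,m)$ and $y\in V$, put $g_V(y)=\min\{g(y+w)\mid w\in V^\perp\}$. When $y$ stays bounded, the minimum may be taken over a fixed compact set of $w$, so $g_V$ is continuous. It is also positively homogeneous and satisfies the same two bounds as $g$. We have
\[
\pi_V(C)=\pi_V(B_g)=\{y\in V\mid g_V(y)\leq1\}.
\]
This set is star-shaped and lies between the two required balls. The map $y\mapsto|y|\,y/g_V(y)$, $0\mapsto0$, is a homeomorphism of the unit ball of $V$ onto it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:function}]
A compact set in $\R^n$ has dimension less than $k$ if and only if, for every $i$, it is covered by finitely many open subsets of $\R^n$ of diameter less than $1/i$, no $k+1$ of which have a common point. For a compact $C$ and a fixed $i$, the shadow $\pi_V(C)$ has such a cover for an open set of $V$. So $\{V\mid\dim\pi_V(C)<k\}$ is a $G_\delta$ set, and the condition is necessary.

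Conversely, suppose that it holds. Choose compact sets $F_i\subset G(n,m)$ and integers $d_i\in\{1,\dots,m\}$, $i\geq1$, such that $\{D\geq k\}=\bigcup_{d_i=k}F_i$ for $1\leq k\leq m$. The set
\[
\A=\big(G(n,m)\times\{0\}\big)\cup\bigcup_{i\geq1}\big\{(V,\,2^{-i}\pi_Vx)\mid V\in F_i,\ x\in\Sigma_{d_i}\big\}
\]
is compact. By \eqref{eq:sigma} and (D1), $\dim A_V$ is the largest $d_i$ with $V\in F_i$, or $0$ if there is no such $i$. In other words, $\dim A_V=D(V)$. Let $C$ be given by Proposition \ref{prop:sundial}. Another application of (D1) shows that $\dim\pi_V(C)=D(V)$ for every $V$.
\end{proof}

\end{document}
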